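\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title[Almost primes in short intervals via smoothed Dirichlet polynomials]{Almost primes in short intervals via smoothed Dirichlet polynomial approximations to $(\zeta'/\zeta)^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11N37, 11M50, 60B20}
\keywords{Riemann zeta function, logarithmic derivative, almost primes, Dirichlet polynomials, random matrix theory}

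\begin{document}

\begin{abstract}
Assuming the Riemann Hypothesis and a shifted moments conjecture, Baluyot, Conrey, Irfan and Snaith showed that the short-interval variance of $\Lambda^{*k}$ has the leading coefficient $\delta_k$ predicted by random matrix theory, and that $\delta_k$ is the derivative of the leading coefficient in the mean square of long truncations of $(\zeta'/\zeta)^k$. We give a short proof. The main term of the conjecture is the Laplace transform of $\delta_k$, so Mellin inversion evaluates the mean square of a smoothly weighted Dirichlet polynomial directly. Three choices of weight then give the results for long polynomials, short intervals and arithmetic progressions.
\end{abstract}
\maketitle

\section{Introduction}

A recent paper of Baluyot, Conrey, Irfan and Snaith \cite{BCIS} expresses several statistics of almost primes through one piecewise polynomial $\delta_k$, conditionally on the Riemann Hypothesis (RH) and on shifted moments conjectures. We give a simpler proof of their main theorem, on the variance in short intervals, and obtain their other three theorems along the way. No result of \cite{BCIS} is used. Apart from standard analysis, we need only the ratios theorem for $U(N)$ and the classical conditional bound for logarithmic derivatives of $L$-functions. Throughout, $k\ge1$ is a fixed integer, and implied constants may depend on all fixed parameters.

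\subsection{Long polynomials and shifted moments}
Let $\Lambda^{*k}$ be the $k$-fold Dirichlet convolution of the von Mangoldt function, and put
\[
F(s):=\Bigl(-\frac{\zeta'}{\zeta}(s)\Bigr)^k,\qquad
E(x):=\sum_{n\le x}\Lambda^{*k}(n)-\Res_{s=1}F(s)\frac{x^s}{s}\qquad(x>0).
\]
The measure $dE$ consists of the point masses $\Lambda^{*k}(n)$, minus $p(\log x)\,dx$, where $p(\log x)=\Res_{s=1}F(s)x^{s-1}$ and $p$ is a polynomial of degree $k-1$. In particular
\[
\int_{(0,N]}x^{-1/2-it}\,dE(x)=\sum_{n\le N}\frac{\Lambda^{*k}(n)}{n^{1/2+it}}-\Res_{s=1}F(s)\frac{N^{s-1/2-it}}{s-\frac12-it}.
\]
The first quantity of interest is the mean square of this centred polynomial,
\begin{equation}\label{eq:Mdef}
\mathcal M_k(\alpha):=\lim_{T\to\infty}\frac1{T(\log T)^{2k}}\int_0^T\biggl|\int_{(0,T^\alpha]}x^{-1/2-it}\,dE(x)\biggr|^2dt,\qquad\alpha>0.
\end{equation}

To state the hypothesis, let $u,v\in\mathbb C^k$ and $w\neq0$. Write $\Delta(u)=\prod_{i<j}(u_j-u_i)$ and
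\begin{gather*}
A_w:=\sum_{j=1}^k\Bigl(\frac1{u_j}+\frac1{v_j-w}\Bigr),\qquad
B_w:=\sum_{j=1}^k\Bigl(\frac1{u_j+w}+\frac1{v_j}\Bigr),\\
d\omega_w:=\frac{w^{-k^2}}{(2\pi i)^{2k}}\,\Delta(u)^2\Delta(v)^2\prod_{j,\ell=1}^k(v_\ell-u_j-w)\prod_{j=1}^k\frac{du_j\,dv_j}{u_j^kv_j^k}.
\end{gather*}
Define
\begin{equation}\label{eq:Kdef}
K(w):=\frac1{k!^2}\oint e^{\frac12\sum_j(u_j-v_j)}\bigl(A_w-\tfrac12\bigr)^k\bigl(B_w+\tfrac12\bigr)^k\,d\omega_w,
\end{equation}
where each $u_j$ winds once around $0$ and $-w$, and each $v_j$ once around $0$ and $w$. All closed contours are positively oriented. The following is \cite[Conjecture~1]{BCIS}, with its integration variables rescaled by $\log T$.

\begin{conjecture}\label{conj:t}
Let $Y=Y(T)\ge1$, $L=\log T$ and $z=z_1-z_2$. If $\Re z_1>0$, $0<-\Re z_2,\Re z\le3/L$ and $|\Im z|,|\Im z_2|\le Y$, then
\begin{multline}\label{eq:conj}
\frac1T\int_0^TF(\tfrac12+it+z_1)F(\tfrac12-it-z_2)\,dt\\
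=L^{2k}K(zL)+O\bigl(L^{2k-1+\xi}(1+\min(|z|,1)L)^{-\theta}\bigr).
\end{multline}
Here $0<\xi<1$ and $\theta$ are fixed, with $\theta=k-1$ if $k\ge3$ and $1+\xi<\theta\le2$ if $k\le2$.
\end{conjecture}

Thus $\theta>1+\xi$ for every $k$, and $\theta>2+\xi$ for $k\ge4$.

\subsection{Von Mangoldt convolutions in short intervals}
For $\alpha>0$ set
\[
\mathcal V_k(X,H):=\frac1{XH}\int_X^{2X}\bigl(E(x+H)-E(x)\bigr)^2dx,\qquad
\mathcal D_k(\alpha):=\lim_{X\to\infty}\frac{\mathcal V_k(X,X^{1-1/\alpha})}{(\log X^{1/\alpha})^{2k-1}}.
\]
For $k=1$, Goldston and Montgomery \cite{GM} related this variance to Montgomery's form factor \cite{Mont}, and Goldston, Gonek and Montgomery \cite{GGM} related both to the second moment of $\zeta'/\zeta$. Farmer, Gonek, Lee and Lester \cite{FGLL} and Rodgers (see \cite[\S1]{Rod}) connected weighted variances of almost primes with higher correlations of the zeros.

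The evaluation of $\mathcal D_k(\alpha)$ in \cite{BCIS}, which is the only one we know of, adapts the work of Bettin and Conrey \cite{BC} on divisor functions. It squares a truncated Perron integral and treats many ranges of the two frequencies separately, often by partial summation. We instead localise the coefficients to $n\asymp X$ \emph{before} taking a Mellin transform. The variance is then governed by a positive measure in a single frequency, and weak convergence replaces the case analysis.

\subsection{Von Mangoldt convolutions in arithmetic progressions}
Let $q$ be prime. For a character $\chi$ modulo $q$, let $F(s,\chi)$ be the continuation of $\sum_n\Lambda^{*k}(n)\chi(n)n^{-s}$, and let $\chi_0$ be the principal character. Put
\[
\mathcal W_k(X;q):=\frac1X\sum_{a=1}^{q-1}\biggl|\sum_{\substack{n\le X\\ n\equiv a\ (\mathrm{mod}\ q)}}\Lambda^{*k}(n)-\frac1{\varphi(q)}\Res_{s=1}F(s,\chi_0)\frac{X^s}s\biggr|^2,
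\]
and let $\mathcal Q_k(\alpha)$ be the limit of $\mathcal W_k(X;q)/(\log q)^{2k-1}$ as $q\to\infty$ with $\log X/\log q\to\alpha$. The relevant hypothesis is \cite[Conjecture~2]{BCIS}.

\begin{conjecture}\label{conj:q}
Conjecture~\ref{conj:t} holds with $Y=Y(q)$, $L=\log q$, and the left side of \eqref{eq:conj} replaced by $\varphi(q)^{-1}\sum_{\chi\bmod q}F(\frac12+z_1,\chi)F(\frac12-z_2,\overline\chi)$.
\end{conjecture}

\subsection{Random matrix theory}
With $dU$ the Haar probability measure, let
\[
I_k(n;N):=\int_{U(N)}\biggl|\sum_{\substack{j_1+\dots+j_k=n\\ j_1,\dots,j_k\ge1}}\Tr(U^{j_1})\cdots\Tr(U^{j_k})\biggr|^2dU.
\]
Kuperberg and Lal\'in \cite{KL} showed that this integral governs the analogue of $\mathcal V_k$ over function fields. Its scaling limits are
\[
\delta_k(c):=\lim_{N\to\infty}\frac{I_k(\lfloor cN\rfloor;N)}{N^{2k-1}},\qquad
M_k(\alpha):=\lim_{N\to\infty}\frac1{N^{2k}}\sum_{n\le\alpha N}I_k(n;N).
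\]
Products of traces of different total degrees are orthogonal, by invariance under $U\mapsto e^{i\phi}U$. So the last sum is also the mean square of the trace sum over $j_1+\dots+j_k\le\alpha N$.

Irfan \cite{Irf} proved by lattice-point methods that $\delta_k$ exists and is piecewise polynomial with no breakpoints beyond $\sqrt k$, and also expressed it as an inverse Laplace transform. We derive what we need about $\delta_k$ from the ratios theorem of Conrey, Farmer and Zirnbauer \cite{CFZ}.

\section{Results}

The four theorems below are those of \cite{BCIS}, in the same order, and Theorem~\ref{thm:D} is the main one. In each, the existence of the limits is part of the assertion.

\begin{definition}
For $0\le r\le k$, let $\Gamma_r$ be the product of circles of radius $\frac14$ on which $u_1,\dots,u_r$ go around $1$, the variables $v_1,\dots,v_r$ go around $-1$, and all others go around $0$. Set
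\[
P_{r,k}(\alpha):=\sum_{m=0}^k\binom km\frac1{(k+m)!}\int_{\Gamma_r}\Bigl(\alpha-\sum_{j=1}^ku_j\Bigr)^{k+m}A_{-1}^mB_{-1}^k\,d\omega_{-1},
\]
and $P_{r,k}:=0$ for $r>k$. These are the polynomials of \cite[Definition~2.1]{BCIS}.
\end{definition}

\begin{theorem}\label{thm:M}
Let $\alpha>0$. Assume RH, and Conjecture~\ref{conj:t} with $Y=T^{\alpha/2+\varepsilon}$ for some $\varepsilon>0$. Then
\[
\mathcal M_k(\alpha)=\int_0^\alpha\delta_k(c)\,dc=\frac1{k!^2}\sum_{0\le r<\alpha}\binom kr^2P_{r,k}(\alpha).
\]
The function on the right is of class $C^{2\ell^2-1}$ near each of the points $\ell=1,\dots,k$.
\end{theorem}

\begin{theorem}\label{thm:D}
Let $\alpha>0$. Assume RH, and Conjecture~\ref{conj:t} with $Y=(\log T)^\eta$ for some $\eta>0$. Then
\[
\mathcal D_k(\alpha)=\delta_k(\alpha).
\]
If the hypothesis of Theorem~\ref{thm:M} holds, then also $\mathcal D_k(\alpha)=\mathcal M_k'(\alpha)$.
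\end{theorem}

We assume slightly less than \cite{BCIS}. There, Theorem~\ref{thm:M} requires $Y=T^{\max(1,\alpha/2)+\varepsilon}$; Remark~\ref{rem:range} discusses a defect of Conjecture~\ref{conj:t} in such long ranges. Also, our proof that $\mathcal D_k=\delta_k$ works with any exponent $\theta>1$ in \eqref{eq:conj}.

\begin{theorem}\label{thm:Q}
Let $k\ge4$ and $\alpha>0$. Assume the Generalised Riemann Hypothesis \textup{(GRH)}, and Conjecture~\ref{conj:q} with $Y=q^{\alpha/2+\varepsilon}$ for some $\varepsilon>0$. Then $\mathcal Q_k(\alpha)=\delta_k(\alpha)$.
\end{theorem}

\begin{theorem}\label{thm:RMT}
The function $\delta_k$ is a continuous piecewise polynomial with finitely many pieces, and
\begin{equation}\label{eq:laplace}
K(w)=\int_0^\infty\delta_k(c)e^{-cw}\,dc\qquad(\Re w>0).
\end{equation}
Moreover $(\alpha-r)^{2r^2}$ divides $P_{r,k}(\alpha)$, and for $\alpha>0$
\begin{equation}\label{eq:Mk}
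M_k(\alpha)=\int_0^\alpha\delta_k(c)\,dc=\frac1{k!^2}\sum_{0\le r<\alpha}\binom kr^2P_{r,k}(\alpha).
\end{equation}
\end{theorem}

Theorem~\ref{thm:RMT} is unconditional. It rests on two lemmas about the terms of the ratios theorem, which we now define. Let $\rho_N(x):=N(1-e^{-x/N})$ and $\rho_\infty(x):=x$. Given $w$ and $h\in\mathbb C^{2k}$, put
\[
a_i:=h_i\quad(i\le k),\qquad a_i:=h_i-w\quad(i>k).
\]
For $N\le\infty$ and a $k$-element set $J\subset\{1,\dots,2k\}$, let
\begin{equation}\label{eq:R}
R_{N,J}:=\exp\Bigl(\sum_{i\in J}a_i-\sum_{i\le k}a_i\Bigr)\prod_{i\in J,\ j\notin J}\frac{\rho_N(a_i+w)\,\rho_N(-a_j)}{\rho_N(w)\,\rho_N(a_i-a_j)}.
\end{equation}
We say that $J$ has $r$ \emph{swaps} if exactly $r$ of its elements exceed $k$. Let $\mathbb T$ be the torus $|h_j|=j/(8k)$, $1\le j\le2k$, and put
\[
[f]:=\frac{(-1)^k}{(2\pi i)^{2k}}\int_{\mathbb T}f(h)\prod_{j=1}^{2k}\frac{dh_j}{h_j^2},\qquad
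K_{N,r}(w):=\sum_{J\text{ with $r$ swaps}}[R_{N,J}].
\]
If $f$ is holomorphic for $\max_j|h_j|<\frac12$, then $[f]=(-1)^k\partial_{h_1}\cdots\partial_{h_{2k}}f(0)$. The unequal radii keep $\mathbb T$ away from the poles $h_i=h_j$, so that \eqref{eq:R} can be estimated one factor at a time.

\begin{lemma}\label{lem:size}
Let $d_r:=\max(2,2r^2)$. Then $K_{N,r}(w)\ll|e^{-rw}|\,|w|^{-d_r}$, uniformly for $N<\infty$, $\Re w=2$, $|\Im w|\le\pi N$, and also for $N=\infty$, $|w|\ge2$.
\end{lemma}

\begin{lemma}\label{lem:contour}
For $|w|\ge2$ we have $K(w)=\sum_{r=0}^kK_{\infty,r}(w)$ and
\begin{equation}\label{eq:Kr}
K_{\infty,r}(w)=\frac1{k!^2}\binom kr^2\sum_{m=0}^k\binom kmw^{-k-m}\int_{\Gamma_r}e^{-w\sum_ju_j}A_{-1}^mB_{-1}^k\,d\omega_{-1}.
\end{equation}
\end{lemma}

The three arithmetic theorems come from one mean value formula. Call $W\colon(0,\infty)\to\mathbb R$ a \emph{weight} if it is smooth, vanishes for large $x$, and $(x\frac d{dx})^jW$ is bounded for each $j\ge0$. Write
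\[
\widetilde W(z):=\int_0^\infty W(x)x^{z-1}\,dx\quad(\Re z>0),\qquad
S_W(t):=\int_0^\infty W(x)x^{-1/2-it}\,dE(x).
\]

\begin{proposition}\label{prop:mean}
Fix $\eta>0$. Let $T$ be large, $L=\log T$, $1/L\le\beta\le1$ and $1\le Z\le T^{O(1)}$. Assume RH, and \eqref{eq:conj} with $Y=ZL^\eta$. Let $W$ be a weight such that, for every $m\ge0$,
\begin{equation}\label{eq:decay}
\widetilde W(1/L+iy)\ll_m(\beta+|y|)^{-1}(1+|y|/Z)^{-m}\qquad(y\in\mathbb R).
\end{equation}
Then
\begin{equation}\label{eq:mean}
\frac1{TL^{2k}}\int_0^T|S_W(t)|^2dt=\int_0^\infty W(T^c)^2\delta_k(c)\,dc
+O\Bigl(\frac{L^{\xi-2}}\beta+L^{\xi-1-\theta}\log^2\frac{2Z}\beta\Bigr).
\end{equation}
The implied constant depends on $W$ only through the constants in \eqref{eq:decay}.
\end{proposition}

Several of our tools are borrowed. Conrey and Snaith \cite{CS} obtained moments of logarithmic derivatives by differentiating the ratios theorem and sorting its terms by swaps. Lemma~\ref{lem:contour} uses the conversion of permutation sums into contour integrals from \cite[\S2.5]{CFKRS}, which was applied to these moments in \cite{BBB} and \cite{BCIS}. Bettin and Conrey \cite{BC} remarked that smooth cut-offs need only polylogarithmic shifts. Finally, when $W$ is supported near one point, \eqref{eq:mean} plays the role of the form factor, and our passage from it to short intervals follows the plan of Goldston and Montgomery \cite{GM}: first Plancherel's theorem for intervals of length proportional to $x$, then an average over the length, a device which also appears in Saffari and Vaughan \cite{SV}.

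\section{Proof of results}

\subsection{Proof of Lemma~\ref{lem:size}}
Let $h\in\mathbb T$. Then $|h_i|$ and $|h_i-h_j|$, for $i\ne j$, lie between $1/(8k)$ and $1/2$. Every argument $x$ of $\rho_N$ below satisfies $|\rho_N(x)|\asymp|x|$. Indeed, for finite $N$ the point $y=x/N$ lies in the rectangle $|\Re y|\le\frac52$, $|\Im y|\le\pi+\frac12$, on which $(1-e^{-y})/y$ has no zero.

The factor of \eqref{eq:R} indexed by $(i,j)$ therefore has size
\[
\frac{|a_i+w|\,|a_j|}{|w|\,|a_i-a_j|}\asymp
\begin{cases}|w|^{-2}&\text{if }j\le k<i,\\ 1&\text{otherwise.}\end{cases}
\]
If $J$ has $r$ swaps, the first case occurs $r^2$ times, and the exponential has size $|e^{-rw}|$. This proves the lemma for $r\ge1$.

If $r=0$, then $J=\{1,\dots,k\}$, the exponential is $1$, and each factor equals
\[
\frac{\rho_N(w+h_i)\rho_N(w-h_j)}{\rho_N(w)\rho_N(w+h_i-h_j)}
=1+\frac{e^{-w/N}\rho_N(h_i)\rho_N(-h_j)}{\rho_N(w)\rho_N(w+h_i-h_j)}=1+O(|w|^{-2}),
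\]
where $e^{-w/\infty}=1$. Since $[1]=0$, we get $K_{N,0}(w)\ll|w|^{-2}$.\qed

\subsection{Proof of Lemma~\ref{lem:contour}}
For $\lambda\in\{\frac12,1\}$ and $s\in\mathbb C^{2k}$, put
\[
\Phi_\lambda:=\exp\Bigl(\lambda\sum_{i\le k}(s_i-a_i)-(1-\lambda)\sum_{j>k}(s_j-a_j)\Bigr)
\frac{\Delta(s)^2}{\prod_{i,j=1}^{2k}(s_i-a_j)}\prod_{i\le k<j}\frac{(s_i+w)s_j}{w(s_i-s_j)}.
\]
Let $h\in\mathbb T$, so that the $a_j$ are distinct. The quotient $\Delta(s)^2/\prod_{i\le k<j}(s_i-s_j)$ is a polynomial which vanishes whenever two coordinates agree. Hence the iterated residue of $\Phi_\lambda$ in $s$ can be non-zero only where $s$ is a permutation of $a$.

At such a point, write $\{s_1,\dots,s_k\}=\{a_i:i\in J\}$. The two sums in the exponential add up to zero, so the exponential is that of \eqref{eq:R} for either value of $\lambda$. Also $\Delta(a)^2/\prod_{i\ne j}(a_i-a_j)=(-1)^k=(-1)^{k^2}$. The residue is therefore $R_{\infty,J}$.

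Now write $s=(u_1,\dots,u_k,v_1-w,\dots,v_k-w)$, and use circles of radius $\frac12$. Integrating every $s_i$ around both $0$ and $-w$ counts each $J$ exactly $k!^2$ times. If instead $u_1,\dots,u_r$ go around $-w$, the variables $v_1,\dots,v_r$ go around $w$, and the other $u_j,v_j$ go around $0$, then just the sets with $r$ swaps are counted, each $(r!(k-r)!)^2$ times.

On these contours $\Phi_\lambda$ is holomorphic in $h$ for $\max_j|h_j|<\frac12$, and it is a product of functions of one $h_j$ each. Their logarithmic derivatives at $0$ are $A_w-\lambda$ for $j\le k$ and $B_w+1-\lambda$ for $j>k$. So
\[
[\Phi_\lambda]\,\frac{ds}{(2\pi i)^{2k}}=e^{\lambda\sum_ju_j-(1-\lambda)\sum_jv_j}(A_w-\lambda)^k(B_w+1-\lambda)^k\,d\omega_w.
\]
The first choice of contours with $\lambda=\frac12$ gives $K=\sum_rK_{\infty,r}$. For the second, take $\lambda=1$ and replace $(u,v)$ by $(-wu,-wv)$. This turns $A_w$, $B_w$ and $d\omega_w$ into $-A_{-1}/w$, $-B_{-1}/w$ and $d\omega_{-1}$, and the new contours can be deformed to $\Gamma_r$. The binomial theorem gives \eqref{eq:Kr}.\qed

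\subsection{Proof of Theorem~\ref{thm:RMT}}
By \eqref{eq:Kr}, $w^{2k}e^{rw}K_{\infty,r}(w)$ extends to an entire function, and by Lemma~\ref{lem:size} it is $O(|w|^{2k-d_r})$ at infinity. Liouville's theorem gives constants $b_{r,d}$ with
\begin{equation}\label{eq:expansion}
K_{\infty,r}(w)=e^{-rw}\sum_{d_r\le d\le2k}b_{r,d}\,w^{-d}.
\end{equation}
Computing $\Res_{w=0}e^{\alpha w}K_{\infty,r}(w)/w$ from both \eqref{eq:Kr} and \eqref{eq:expansion}, we find
\begin{equation}\label{eq:Pexpansion}
\frac1{k!^2}\binom kr^2P_{r,k}(\alpha)=\sum_{d_r\le d\le2k}b_{r,d}\frac{(\alpha-r)^d}{d!}.
\end{equation}
In particular $(\alpha-r)^{2r^2}$ divides $P_{r,k}(\alpha)$.

Let $\Lambda_U(x)=\det(I-xU^*)$, $\Re w=2$ and $x=e^{-w/2N}$. The ratios theorem \cite[Theorem~4.1]{CFZ}, with numerator shifts $(a_i+w/2)/N$ and all denominator shifts equal to $w/2N$, states that for $N\ge1$ and $h\in\mathbb T$
\[
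\int_{U(N)}\prod_{i\le k}\frac{\Lambda_U(xe^{-h_i/N})}{\Lambda_U(x)}\prod_{j>k}\frac{\Lambda_{U^*}(xe^{h_j/N})}{\Lambda_{U^*}(x)}\,dU=\sum_JR_{N,J}.
\]
Apply $[\,\cdot\,]$ to both sides. Since $\log\Lambda_{U^*}(x)=-\sum_{j\ge1}x^j\Tr(U^j)/j$, and different total degrees are orthogonal, the result is
\[
N^{-2k}\sum_nI_k(n;N)e^{-nw/N}=\sum_{r=0}^kK_{N,r}(w).
\]
Extracting the $n$th coefficient gives
\begin{equation}\label{eq:inversion}
\frac{I_k(n;N)}{N^{2k-1}}=\sum_{r=0}^k\frac1{2\pi i}\int_{2-i\pi N}^{2+i\pi N}e^{nw/N}K_{N,r}(w)\,dw.
\end{equation}
Let $N\to\infty$ with $n/N\to c$. As $\rho_N\to\rho_\infty$ locally uniformly, we have $K_{N,r}(w)\to K_{\infty,r}(w)$. By Lemma~\ref{lem:size} the integrands are $O(|w|^{-2})$. Dominated convergence and \eqref{eq:expansion} show that $\delta_k(c)$ exists and equals
\[
\sum_{r=0}^k\frac1{2\pi i}\int_{(2)}e^{cw}K_{\infty,r}(w)\,dw=\sum_{r=0}^k\ \sum_{d_r\le d\le2k}b_{r,d}\frac{\max(c-r,0)^{d-1}}{(d-1)!}.
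\]
This is continuous because $d_r\ge2$, and its Laplace transform is $\sum_rK_{\infty,r}=K$. Integrating it and using \eqref{eq:Pexpansion} gives the second equality in \eqref{eq:Mk}. The first follows by bounded convergence, since \eqref{eq:inversion} is $O(1)$ for $n\le\alpha N$.\qed

\subsection{Proof of Proposition~\ref{prop:mean}}
Under RH, the partial fraction expansion of $\zeta'/\zeta$ \cite[Chapter~15]{Dav} gives
\begin{equation}\label{eq:RH}
F(\sigma+it)\ll\Bigl(\frac{\log(|t|+2)}{\sigma-\frac12}\Bigr)^k\qquad\bigl(\tfrac12<\sigma\le2,\ |\sigma+it-1|\ge\tfrac14\bigr).
\end{equation}
For any weight, $\widetilde W$ decays faster than every power in closed vertical strips within $\Re z>0$. Write $\sum_n\Lambda^{*k}(n)W(n)n^{-1/2-it}$ as a Mellin integral on $\Re z=1$, and move the line to $\Re z=\kappa\in(0,\frac14]$. The only pole crossed is $z=\frac12-it$, with residue $\int_0^\infty W(x)x^{-1/2-it}p(\log x)\,dx$. Hence
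\begin{equation}\label{eq:mellin}
S_W(t)=\frac1{2\pi}\int_{\mathbb R}F(\tfrac12+\kappa+it+iy)\,\widetilde W(\kappa+iy)\,dy.
\end{equation}

Take $\kappa=1/L$ and $f(y)=\widetilde W(\kappa+iy)$. The left side of \eqref{eq:mean} is then
\begin{equation}\label{eq:double}
\frac1{4\pi^2}\iint_{\mathbb R^2}f(y_1)\overline{f(y_2)}\,C(y_1,y_2)\,dy_1\,dy_2,
\end{equation}
where $L^{2k}C(y_1,y_2)$ is the left side of \eqref{eq:conj} at $z_1=\kappa+iy_1$, $z_2=-\kappa+iy_2$. By \eqref{eq:laplace}, the conjectured main term for $C$ is
\[
C_0(y_1,y_2):=K\bigl(2+iL(y_1-y_2)\bigr)=\int_0^\infty\delta_k(c)\,T^{-c(\kappa+iy_1)}\,\overline{T^{-c(\kappa+iy_2)}}\,dc.
\]
Put $C_0$ in place of $C$ in \eqref{eq:double}. The variables separate, and Mellin inversion gives $\frac1{2\pi}\int f(y)T^{-c(\kappa+iy)}dy=W(T^c)$. We obtain exactly $\int_0^\infty W(T^c)^2\delta_k(c)\,dc$.

It remains to bound the contribution of $C-C_0$. By \eqref{eq:decay}, $\|f\|_2^2\ll1/\beta$ and $\|f\|_1\ll\log(2Z/\beta)$. On the square $|y_1|,|y_2|\le Y/2$, the hypothesis \eqref{eq:conj} gives
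\[
C-C_0\ll L^{\xi-1}(1+L|y_1-y_2|)^{-\theta}+L^{\xi-1-\theta}.
\]
Since $|f(y_1)f(y_2)|\le|f(y_1)|^2+|f(y_2)|^2$ and $\theta>1$, the first term contributes $O(L^{\xi-2}\|f\|_2^2)$. The second contributes $O(L^{\xi-1-\theta}\|f\|_1^2)$. For all $y_1,y_2$, \eqref{eq:RH} gives
\begin{equation}\label{eq:trivial}
C-C_0\ll\log^k(T+|y_1|)\log^k(T+|y_2|).
\end{equation}
By \eqref{eq:decay}, the complement of the square therefore contributes $O_m(L^{2k+1-\eta m})$, which is $O(L^{-2})$ for large $m$.\qed

\subsection{Proof of Theorem~\ref{thm:M}}
Fix a smooth $\psi\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $N\ge2$ and $Z\ge1$, consider the weight $W_{N,Z}(x):=\psi(Z\log(x/N))$. Integration by parts gives, for $0<\Re z\le1$,
\begin{equation}\label{eq:cutoff}
\widetilde W_{N,Z}(z)=-\frac{N^z}z\int_0^1\psi'(u)e^{uz/Z}\,du\ll_m\frac{N^{\Re z}}{|z|}\Bigl(1+\frac{|z|}Z\Bigr)^{-m}.
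\end{equation}
This weight differs from the indicator of $(0,N]$ only on $(N,Ne^{1/Z}]$. The identity $\sum_{d\mid n}\Lambda(d)=\log n$ gives $0\le\Lambda^{*k}(n)\le\log^kn$ by induction, so
\begin{equation}\label{eq:variation}
\int_{(N,Ne^{1/Z}]}|dE|\ll(1+N/Z)\log^kN.
\end{equation}

Take $N=T^\alpha$, $Z=T^{(\alpha+\varepsilon)/2}$ and $W=W_{N,Z}$. By \eqref{eq:variation}, the inner integral in \eqref{eq:Mdef} is $S_W(t)+o(1)$, uniformly in $t$. By \eqref{eq:cutoff}, Proposition~\ref{prop:mean} applies with $\beta=1/L$ and $\eta=1$. Its main term tends to $\int_0^\alpha\delta_k(c)\,dc$, and its error term is $O(L^{\xi-1}+L^{1+\xi-\theta})=o(1)$. This evaluates $\mathcal M_k(\alpha)$. The explicit formula and the smoothness follow from Theorem~\ref{thm:RMT}.\qed

\subsection{Proof of Theorem~\ref{thm:D}}
We shall use the familiar consequence of RH that, for every $\varepsilon>0$,
\begin{equation}\label{eq:E}
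E(N)\ll_\varepsilon N^{1/2+\varepsilon}\qquad(N\ge2).
\end{equation}
It follows from \eqref{eq:mellin} with $t=0$, $W(x)=x^{1/2}W_{N,N}(x)$ and $\kappa$ small and fixed, on using \eqref{eq:RH}, \eqref{eq:cutoff} and \eqref{eq:variation}.

Let $T=X^{1/\alpha}$, $H=X/T$, $L=\log T$ and $\delta=\delta_k(\alpha)$. Put
\[
D(v,u):=\frac{E(Xv+Hu)-E(Xv)}{\sqrt{HL^{2k-1}}}\qquad(v>0,\ u\ge0).
\]
We must show that $\int_1^2D(v,1)^2\,dv\to\delta$ as $X\to\infty$.

\medskip\noindent\emph{Step 1: a positive measure.}
Fix a real $g\in C_c^\infty(0,\infty)$ and take $W(x)=(x/X)^{1/2}g(x/X)$. Then
\[
S(t):=S_W(t)=X^{-1/2}\int_0^\infty g(x/X)x^{-it}\,dE(x),\qquad\widetilde W(z)=X^z\,\widetilde g(z+\tfrac12).
\]
For $V\ge\sqrt T$ we have $X^{1/\log V}\le e^{2\alpha}$. So Proposition~\ref{prop:mean} applies at height $V$ with $\beta=Z=1$, uniformly for such $V$. After the substitution $V^c=Xv$ it reads
\[
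\int_0^V|S(t)|^2dt=V(\log V)^{2k-1}\biggl(\int_0^\infty g(v)^2\,\delta_k\Bigl(\frac{\log Xv}{\log V}\Bigr)dv+O(L^{\xi-1})\biggr).
\]
Define $d\mu_X(\tau):=L^{1-2k}|S(T\tau)|^2\,d\tau$ on $[0,\infty)$, and take $V=T\tau$. As $\delta_k$ is continuous and its argument stays bounded, we find
\[
\mu_X[0,\tau]\to\delta\|g\|_2^2\,\tau\quad\text{for fixed }\tau>0,\qquad
\mu_X[0,\tau]\ll\tau^{3/2}\quad\text{uniformly for }\tau\ge1.
\]
The first statement gives weak convergence on bounded intervals, and the second gives $\int_B^\infty\tau^{-2}d\mu_X\ll B^{-1/2}$ for $B\ge1$. Therefore
\begin{equation}\label{eq:weak}
\int_0^\infty\phi_X\,d\mu_X\to\delta\|g\|_2^2\int_0^\infty\phi(\tau)\,d\tau
\end{equation}
whenever the $\phi_X$ are continuous, are $O((1+\tau)^{-2})$ uniformly in $X$, and tend to $\phi$ uniformly on bounded intervals.

\medskip\noindent\emph{Step 2: intervals of length proportional to $x$.}
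For $\lambda>0$ let $\nu=\log(1+\lambda/T)$ and
\[
G(x):=\int_{(x,xe^\nu]}g(y/X)\,dE(y).
\]
By Fubini's theorem, $\int_0^\infty G(x)x^{-it-1}dx=X^{1/2}S(t)(e^{it\nu}-1)/(it)$. Since $|S|$ is even and $T\nu\to\lambda$, Plancherel's theorem and \eqref{eq:weak} give
\begin{equation}\label{eq:plancherel}
\frac1{HL^{2k-1}}\int_0^\infty G(x)^2\,\frac{dx}x=\frac1\pi\int_0^\infty\frac{4\sin^2(T\nu\tau/2)}{\tau^2}\,d\mu_X(\tau)\to\delta\lambda\|g\|_2^2.
\end{equation}
The integrand in the middle is at most $\min(\lambda^2,4\tau^{-2})$, so the convergence is bounded for $\lambda$ in a bounded range. In such a range, \eqref{eq:E} with $\varepsilon<1/(2\alpha)$ also gives
\begin{align*}
G(x)-g(x/X)\bigl(E(xe^\nu)-E(x)\bigr)&=\frac1X\int_x^{xe^\nu}g'(y/X)\bigl(E(xe^\nu)-E(y)\bigr)\,dy\\
&\ll X^{1/2+\varepsilon}/T=o(\sqrt H),
\end{align*}
and the left side vanishes unless $x\asymp X$. For $x=Xv$ we have $xe^\nu=Xv+H\lambda v$. Hence \eqref{eq:plancherel} becomes
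\[
\int_0^\infty g(v)^2D(v,\lambda v)^2\,\frac{dv}v\to\delta\lambda\int_0^\infty g(v)^2\,dv.
\]
Let $0<a<b$. Approximating $v^2\mathbf 1_{[a,b]}(v)$ from above and below by functions $g^2$, we obtain
\begin{equation}\label{eq:ray}
\int_a^bD(v,\lambda v)^2\,v\,dv\to\delta\int_a^b(\lambda v)\,v\,dv,
\end{equation}
again boundedly for $\lambda$ in a bounded range.

\medskip\noindent\emph{Step 3: intervals of fixed length.}
Let $\mathcal R$ be a compact rectangle in $\{(v,u):v>0,\ u\ge0\}$. A ray $u=\lambda v$ meets $\mathcal R$ only for $\lambda$ in a bounded range, and then in a segment. Since $du\,dv=v\,d\lambda\,dv$, integrating \eqref{eq:ray} over $\lambda$ gives, by bounded convergence,
\begin{equation}\label{eq:rectangle}
\iint_{\mathcal R}D(v,u)^2\,du\,dv\to\delta\iint_{\mathcal R}u\,du\,dv.
\end{equation}
Now fix $\varepsilon>0$, let $\|f\|^2:=\varepsilon^{-1}\int_1^2\int_0^\varepsilon f(v,u)^2\,du\,dv$, and consider the identity
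\[
D(v,1)=D(v,1+u)-D(v+1/T,u).
\]
By \eqref{eq:rectangle} for $[1,2]\times[1,1+\varepsilon]$, we have $\|D(v,1+u)\|^2\to\delta(1+\varepsilon/2)$. By \eqref{eq:rectangle} for $[1,3]\times[0,\varepsilon]$, we have $\|D(v+1/T,u)\|^2\le\delta\varepsilon+o(1)$. The triangle inequality yields
\[
\limsup_{X\to\infty}\biggl|\Bigl(\int_1^2D(v,1)^2\,dv\Bigr)^{1/2}-\sqrt{\delta(1+\varepsilon/2)}\biggr|\le\sqrt{\delta\varepsilon}.
\]
Letting $\varepsilon\to0$ proves that $\mathcal D_k(\alpha)=\delta_k(\alpha)$.

Finally, if the hypothesis of Theorem~\ref{thm:M} holds at $\alpha$, it holds at all nearby $\alpha'$. Then $\mathcal M_k(\alpha')=\int_0^{\alpha'}\delta_k(c)\,dc$ for these $\alpha'$, and so $\mathcal M_k'(\alpha)=\delta_k(\alpha)=\mathcal D_k(\alpha)$.\qed

\subsection{Proof of Theorem~\ref{thm:Q}}
Define $E_\chi$ in the same way as $E$, using $\Lambda^{*k}(n)\chi(n)$ and $F(s,\chi)$, and put $S_W(\chi):=\int_0^\infty W(x)x^{-1/2}\,dE_\chi(x)$. Orthogonality of characters gives
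\[
\mathcal W_k(X;q)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\bigl|X^{-1/2}E_\chi(X)\bigr|^2.
\]
Under GRH, \eqref{eq:RH} holds for $F(s,\chi)$ with $\log(q(|t|+2))$ in the numerator \cite[Chapter~16]{Dav}, and \eqref{eq:variation} holds for $E_\chi$. Both are uniform in $q$ and $\chi$; for $\chi_0$, note that the missing Euler factor changes $\zeta'/\zeta$ by $\log q/(q^s-1)=O(1)$. The proof of Proposition~\ref{prop:mean} thus applies with $q$ in place of $T$, the average over $\chi$ in place of the average over $t$, and Conjecture~\ref{conj:q} in place of Conjecture~\ref{conj:t}.

Take $Z=X^{1/2}q^{\varepsilon/2}$ and $W(x)=(x/X)^{1/2}W_{X,Z}(x)$, and let $L=\log q$. By \eqref{eq:variation}, $X^{-1/2}E_\chi(X)=S_W(\chi)+o(1)$ uniformly in $\chi$. By \eqref{eq:cutoff}, condition \eqref{eq:decay} holds with $\beta=1$, and $ZL\le q^{\alpha/2+\varepsilon}$ for large $q$. The error term in \eqref{eq:mean} is $O(L^{\xi-2}+L^{1+\xi-\theta})=o(1/L)$, because $\theta>2+\xi$. With $q^c=Xv$, the main term is
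\[
\frac1L\int_{1/X}^\infty\psi(Z\log v)^2\,\delta_k\Bigl(\frac{\log Xv}L\Bigr)dv=\frac{\delta_k(\alpha)+o(1)}L
\]
by bounded convergence. Hence $\mathcal Q_k(\alpha)=\delta_k(\alpha)$.\qed

\begin{remark}\label{rem:range}
Read literally, Conjecture~\ref{conj:t} cannot hold with $Y=T^\gamma$ and $\gamma>1$. To see this, fix $0<a\le1/\gamma$ and take $z_1=a/L+ijT$, $z_2=-a/L+ijT$ for $0\le j<n:=\lfloor T^{\gamma-1}\rfloor$. Averaging \eqref{eq:conj} over $j$, and comparing with \eqref{eq:conj} at height $nT$, gives $K(2a)=\gamma^{2k}K(2a\gamma)$. By \eqref{eq:laplace}, this forces $\delta_k(\gamma c)=\gamma^{2k-1}\delta_k(c)$ for all $c$. But $\delta_k$ is not identically zero and is $O(c^{2k-2})$ for large $c$ \cite[\S2]{Irf}.

This objection applies to the hypothesis of \cite[Theorem~2.2]{BCIS} for every $\alpha$, and to that of Theorem~\ref{thm:M} when $\alpha\ge2$. It does not touch the polylogarithmic range in Theorem~\ref{thm:D}. Our proofs do not exploit the contradiction, nor do they need the shifts that cause it. By \eqref{eq:decay} and \eqref{eq:trivial}, the region $|y_1-y_2|\le T^{1/4}$, $|y_2|\ge T^{1/2}$ contributes only $O(L^{2k}T^{-1/4})$ to the error in \eqref{eq:mean}. So Theorems~\ref{thm:M} and~\ref{thm:D} remain valid if \eqref{eq:conj} is assumed only outside the region $|\Im z|\le T^{1/4}$, $|\Im z_2|\ge T^{1/2}$.
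\end{remark}

\begin{thebibliography}{99}

\bibitem{BBB} E.~C. Bailey, S.~Bettin, G.~Blower, J.~B. Conrey, A.~Prokhorov, M.~O. Rubinstein and N.~C. Snaith, \emph{Mixed moments of characteristic polynomials of random unitary matrices}, J. Math. Phys. \textbf{60} (2019), 083509.

\bibitem{BCIS} S.~Baluyot, J.~B. Conrey, A.~Irfan and N.~C. Snaith, \emph{Almost primes in short intervals and averages of long Dirichlet polynomial approximations to $(\zeta'/\zeta)^k$}, arXiv:2611.05000 (2026).

\bibitem{BC} S.~Bettin and J.~B. Conrey, \emph{Averages of long Dirichlet polynomials}, arXiv:2002.09466 (2020).

\bibitem{CFKRS} J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein and N.~C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. \textbf{91} (2005), 33--104.

\bibitem{CFZ} J.~B. Conrey, D.~W. Farmer and M.~R. Zirnbauer, \emph{Autocorrelation of ratios of $L$-functions}, Commun. Number Theory Phys. \textbf{2} (2008), 593--636; arXiv:0711.0718.

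\bibitem{CS} J.~B. Conrey and N.~C. Snaith, \emph{Correlations of eigenvalues and Riemann zeros}, Commun. Number Theory Phys. \textbf{2} (2008), 477--536.

\bibitem{Dav} H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{FGLL} D.~W. Farmer, S.~M. Gonek, Y.~Lee and S.~J. Lester, \emph{Mean values of $\zeta'/\zeta(s)$, correlations of zeros and the distribution of almost primes}, Q. J. Math. \textbf{64} (2013), 1057--1089.

\bibitem{GGM} D.~A. Goldston, S.~M. Gonek and H.~L. Montgomery, \emph{Mean values of the logarithmic derivative of the Riemann zeta-function with applications to primes in short intervals}, J. Reine Angew. Math. \textbf{537} (2001), 105--126.

\bibitem{GM} D.~A. Goldston and H.~L. Montgomery, \emph{Pair correlation of zeros and primes in short intervals}, Analytic Number Theory and Diophantine Problems, Progr. Math. \textbf{70}, Birkh\"auser, 1987, 183--203.

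\bibitem{Irf} A.~Irfan, \emph{Sums of von Mangoldt convolutions via trace-sum averages over $U(N)$}, arXiv:2609.33953 (2026).

\bibitem{KL} V.~Kuperberg and M.~Lal\'in, \emph{Sums of divisor functions and von Mangoldt convolutions in $\mathbb F_q[T]$ leading to symplectic distributions}, Forum Math. \textbf{34} (2022), 711--747.

\bibitem{Mont} H.~L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24}, Amer. Math. Soc., 1973, 181--193.

\bibitem{Rod} B.~Rodgers, \emph{The covariance of almost-primes in $\mathbb F_q[T]$}, arXiv:1311.4905 (2013).

\bibitem{SV} B.~Saffari and R.~C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences.~II}, Ann. Inst. Fourier (Grenoble) \textbf{27} (1977), 1--30.

\end{thebibliography}
\end{document}
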